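\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,bm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ex}{{\rm e}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bff}{\bm f}
\newcommand{\bPhi}{\bm\Phi}
\newcommand{\bk}{\bm k}

\begin{document}

\title{Variational mean-field theory of the DNLS equation with uniform error bounds
at positive and negative absolute temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Discrete Non Linear Schr\"odinger (DNLS) chain has several approximate single-site
descriptions, whose accuracy has so far been judged against numerical data.
Here we construct a sequence of factorized partition functions and prove that it converges to the
exact one uniformly over the positive-temperature phase diagram.
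At order $n$, the error on the logarithm of the partition function per site is at most
$C\ex^{-\gamma n}\min(T^{1/3},T^{-3})$, where $C$ and $\gamma>0$ depend on neither
the temperature $T$ nor the chemical potential.
The first member is a single integral with two variational parameters. It is asymptotically exact
at both low and high temperature, and it removes the errors of the existing mean-field theory on the
chemical potential and on the interaction energy.
The construction also applies to the regularized ensemble which describes metastable states at negative
temperature. On both sides of the infinite-temperature line, the error of the first member is of sixth
order in $1/T$, instead of second.
\end{abstract}

\noindent{\bf Keywords:} Mean-field theory; Variational methods; Negative temperature; Rigorous results

\section{Introduction}

The Discrete Non Linear Schr\"odinger (DNLS) equation describes arrays of optical waveguides and
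condensates in optical lattices~\cite{kev}, and it is a standard testing ground for the statistical
mechanics of systems with two conservation laws.
Its energy density stays finite at infinite temperature, so that the phase diagram includes a region of negative
absolute temperatures~\cite{ras,bal}. In that region the equilibrium state is localized~\cite{grad}.
A homogeneous state nevertheless survives for long times, and it can be described by a
grandcanonical measure with a cutoff on the local mass~\cite{IP}.

At positive temperature $T$, Rasmussen et al.~\cite{ras} reduced the thermodynamics of the chain to the leading
eigenvalue of a transfer integral operator. The method has recently been extended to the statistics of the linear
modes~\cite{kabat,zhang}. The eigenvalue is not known in closed form, but it can be computed
by Gauss quadrature~\cite{MS,MB}. Mendl and Bornemann~\cite{MB} proved that such discretizations
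converge exponentially for a given analytic kernel, with constants that depend on the kernel and hence on
the thermodynamic state.

The wish for explicit formulas has motivated several single-site theories.
The simplest one, the C2C model, drops the coupling between sites~\cite{c2c,grad}.
Giusfredi, Iubini, Politi and Politi~\cite{GIPP} restored the coupling through a mean-field (MF)
approximation, in which the amplitude of a neighbouring site is replaced by its average.
Their theory factorizes, applies to both signs of $T$, and agrees well with simulations.
Its chemical potential is however off by one unit at $T=0$, as they point out, and we shall see that
its interaction energy is off by a factor $\pi/4$ near the infinite-temperature line.

More recently, Lian et al.~\cite{lian} derived a van der Waals equation of state from Gaussian field statistics,
while Sharma and Pal~\cite{SP} combined exact identities with a truncated Gaussian distribution of the local mass.
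The latter closure reproduces the second moment of the mass within $6.5\%$ on the states they tested,
but it underestimates the temperature of nearly condensed states by about $30\%$.
To our knowledge, none of these theories comes with an error bound.

In this paper we obtain a factorized theory whose error is bounded everywhere at positive temperature
and can be made as small as desired.
We use the variational principle for transfer matrices, which goes back to Kramers and
Wannier~\cite{KW}, with trial functions for which only single-site integrals are left.
The main point is uniformity: a number of parameters of order $\ln(1/\epsilon)$ gives accuracy $\epsilon$
at all temperatures and densities. This includes the dilute, cold regime, where the correlation length of the
masses diverges and the kernel is nearly diagonal.

Section~\ref{sec:model} defines the model and the approximation.
The results for positive and negative temperatures are stated and compared with the MF theory in
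Secs.~\ref{sec:pos} and~\ref{sec:neg}, respectively. The proofs of the error bounds are in the appendices.
Throughout, $C$ and $\gamma$ denote positive constants which are independent of all parameters and
may change from line to line.

\section{The Model and its Variational Mean Field Theory}
\label{sec:model}

In terms of local masses $c_i\ge0$ and phases $\phi_i$, the energy and the mass of a chain of $N$ sites are
\be
H=\sum_i\left[c_i^2+2J\sqrt{c_ic_{i+1}}\cos(\phi_i-\phi_{i+1})\right],\qquad A=\sum_i c_i .
\ee
We set $J=1$, which only fixes the units, and we follow the notation of Ref.~\cite{GIPP}.
The mass density is $a$, and the energy density $h=h_{nl}+h_{int}$ is the sum of a nonlinear and an
interaction term. With $\beta=1/T$, chemical potential $\mu$ and $m=\beta\mu$, the partition function per site is
\be
z=\lim_{N\to\infty}Z^{1/N},\qquad Z=\int\prod_i dc_i\,d\phi_i\;\ex^{-\beta H+mA}.
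\ee
For $\beta<0$ we take $m<0$ and, as in Refs.~\cite{IP,GIPP}, we restrict every mass to
$c_i\le c^*=m/(2\beta)$. The cutoff is held fixed when derivatives are taken.

The MF theory of Ref.~\cite{GIPP} replaces $z$ with
\be
z_{MF}=2\pi\int dc\;\ex^{-\beta c^2+mc}I_0(2\beta q\sqrt c),\qquad q=\av{\sqrt c},
\label{eq:MF}
\ee
where $I_0$ is the modified Bessel function. We look for an expression of similar complexity
whose distance from $z$ can be controlled.

Let $x=|\beta|c$, and let $W(x)=\exp(-Tx^2+m|T|x)$ be the on-site weight, set to zero beyond the cutoff.
Integration over the phases leaves on each bond the factor $I_0(2\sqrt{xy})=\sum_k x^ky^k/(k!)^2$.
For a chain with free ends, therefore, $Z=(2\pi|T|)^N(B^N)_{00}$, where
\be
B_{kl}=\frac1{k!\,l!}\int_0^\infty dx\,W(x)\,x^{k+l},\qquad k,l\ge0 .
\label{eq:B}
\ee
This matrix is positive semidefinite, with finite trace and strictly positive entries.
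Its largest eigenvalue $\lambda$ is thus simple, with a positive eigenvector $\bar{\bff}$, and $z=2\pi|T|\lambda$.

To any square-summable real sequence $\bff=(f_k)$ we associate the function $f(x)=\sum_kf_kx^k/k!$.
The Rayleigh principle then reads
\be
z\ \ge\ z[f]\equiv\frac{2\pi|T|}{|\bff|^2}\int_0^\infty dx\,W(x)f(x)^2,\qquad |\bff|^2=\sum_kf_k^2 .
\label{eq:ray}
\ee
Equality holds for $f=\bar f$, and $W\bar f^2$ is proportional to the exact distribution of $x$ on a site.
Each factor $f$ represents the effect of one half of the chain.

At order $n$ we use the trial functions
\be
f(x)=\ex^{sx}\sum_{j=1}^np_j\,I_0(2\sqrt{u_jx}),\qquad 0\le s<1,\quad u_j\ge0,\quad p_j\in\mathbb R .
\label{eq:trial}
\ee
They describe a neighbour whose amplitude takes $n$ values, with a free phase, and is blurred by Gaussian
fluctuations controlled by $s$. Their norm is explicit (see Appendix~\ref{app:heat}),
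\be
|\bff|^2=\frac1{1-s^2}\sum_{j,l}p_jp_l\exp\left[\frac{s(u_j+u_l)}{1-s^2}\right]
I_0\left(\frac{2\sqrt{u_ju_l}}{1-s^2}\right),
\label{eq:norm}
\ee
so that $z[f]$ involves single-site integrals only.
We call $z_n$ the supremum of $z[f]$ over the family (\ref{eq:trial}). The error
\be
\Delta_n=\ln z-\ln z_n
\ee
is non-negative and non-increasing in $n$.

For $n=1$, writing $u_1=|\beta|q^2$ and $v=2|\beta|q^2/(1-s^2)$, we obtain
\be
z_1=\sup_{q,s}\ \frac{2\pi(1-s^2)\,\ex^{-sv}}{I_0(v)}\int dc\;
\ex^{-\beta c^2+(m+2s|\beta|)c}\,I_0^2(2\beta q\sqrt c).
\label{eq:z1}
\ee
In contrast with Eq.~(\ref{eq:MF}), the site feels both of its neighbours, and the prefactor
removes the double counting of the bonds, as in the Bethe approximation~\cite{bethe}.
For $q=0$ the integrand has the truncated Gaussian form of Ref.~\cite{SP}.
With $Y(v)=vI_1(v)/I_0(v)$, an interior maximum obeys the self-consistency equations
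\be
\av{Y(2\beta q\sqrt c)}=sv+Y(v),\qquad |\beta|\av c=\frac v2+\frac{s\,[1+sv+Y(v)]}{1-s^2},
\ee
where the averages are weighted with the integrand of Eq.~(\ref{eq:z1}).
At any order, the weight $Wf^2$ gives estimates $a[f]=\av c$ and $h_{nl}[f]=\av{c^2}$.
For $T>0$ the total energy follows from the exact virial identity $h=T+\mu a-h_{nl}$~\cite{SP}.

\section{Positive temperatures}
\label{sec:pos}

Our main result is that there are constants $C$ and $\gamma>0$ such that
\be
0\le\Delta_n\le C\,\ex^{-\gamma n}\min\left(T^{1/3},\,T^{-3}\right)
\qquad\mbox{for all }T>0,\ \mu\in\mathbb R,\ n\ge1 .
\label{eq:main}
\ee
It is proved in Appendix~\ref{app:high} for $T\ge1$ and in Appendices~\ref{app:low} and~\ref{app:conv} for $T\le1$.
The convergence is exponential with the same rate at every point of the phase diagram.
Moreover, the two-parameter formula (\ref{eq:z1}) is already exact in both limits $T\to0$ and $T\to\infty$,
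however $\mu$ varies along the way.

At high temperature the convergence is in fact faster than exponential,
\be
\Delta_n\le\frac{C}{(2n)!}\left(\frac4T\right)^{2n}\qquad(T\ge1,\ \mu\in\mathbb R).
\label{eq:high}
\ee
For $n=1$ the power $T^{-3}$ in Eq.~(\ref{eq:main}) is optimal. Indeed, at $\mu=0$,
\be
\lim_{T\to\infty}T^3\Delta_1=
\left[\frac23\left(\frac2\pi-\frac12\right)^{3/2}-\frac2{\pi^{3/2}}+\frac7{12\sqrt\pi}\right]^2\simeq1.3\times10^{-5}.
\label{eq:sharp}
\ee
In comparison, the leading contribution of the coupling to $\ln z$ is $\beta^2\av c^2$, with averages taken
on an isolated site, whereas Eq.~(\ref{eq:MF}) gives $\beta^2\av{\sqrt c}^2\av c$.
At $\mu=0$ the difference is about $0.05/T$.

At low temperature the relevant parameter is the distance of $\mu$ from the bottom of the linear band, $\mu=-2$.
We find
\be
\Delta_1\le\frac{C\sqrt T}{\kappa},\qquad\kappa\equiv\max\left(|\mu+2|^{1/4},\,T^{1/6}\right)\qquad(T\le1).
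\label{eq:low}
\ee
The power $T^{1/3}$ in Eq.~(\ref{eq:main}) thus comes from the window $|\mu+2|\lesssim T^{2/3}$,
where the chain crosses over from a weakly interacting gas to a quasi-condensate.
For $\mu>-2+T^{2/3}$ the proof also shows that both $\ln z$ and $\ln z_1$ are equal to
\be
\frac{(\mu+2)^2}{4T}+\ln(2\pi T)-\frac12\,{\rm arcosh}(\mu+3)+O(\sqrt T/\kappa).
\label{eq:harm}
\ee
The first term gives the exact ground-state relation $\mu=2(a-1)$, and the next two are the contribution of
the harmonic fluctuations. For $\mu>-1$, the saddle point found in Ref.~\cite{GIPP} gives instead
$\ln z_{MF}\simeq[(\mu+2)^2-1]/(4T)$, whose error diverges as $T\to0$.
Table~\ref{tab} collects these comparisons.

\begin{table}[t]
\centering
\begin{tabular}{lcc}
\hline
Limit & $\ln z-\ln z_{MF}$ & $\ln z-\ln z_1$\\
\hline
$T\to0$, fixed $\mu>-1$ & $\simeq1/(4T)$ & $O(T^{1/2})$\\
$T\to\infty$, $\mu=0$ & $\simeq0.05\,T^{-1}$ & $\simeq1.3\times10^{-5}\,T^{-3}$\\
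$\beta\to0^\pm$, fixed $m<0$ & $\simeq(1-\pi/4)\,\beta^2/m^2$ & $O(\beta^6)$\\
\hline
\end{tabular}
\caption{Errors of the MF theory, Eq.~(\ref{eq:MF}), and of the two-parameter formula, Eq.~(\ref{eq:z1}).
All entries are analytical. The last row is discussed in Sec.~\ref{sec:neg}.}
\label{tab}
\end{table}

We now pass from the partition function to the equation of state.
Let $f$ be a trial function with error $\Delta=\ln z-\ln z[f]$ at the point $(T,\mu)$.
At fixed $f$, the logarithm of the Rayleigh quotient of $B$ is convex in $(T,\mu)$, because $W=\ex^{-Tx^2+\mu x}$.
It lies everywhere below the convex function $\ln\lambda$, and it differs from it by $\Delta$ at the given point.
Since $a=T\partial_\mu\ln\lambda$ and $h_{nl}=-T^2\partial_T\ln\lambda$, a comparison of chords and tangents gives
\begin{gather}
a(T,\mu-\epsilon)-\frac{T\Delta}\epsilon\ \le\ a[f]\ \le\ a(T,\mu+\epsilon)+\frac{T\Delta}\epsilon
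\qquad(\epsilon>0),\label{eq:eos}\\
\frac{h_{nl}((1+\epsilon)T,\mu)}{(1+\epsilon)^2}-\frac{T\Delta}\epsilon\ \le\ h_{nl}[f]\ \le\
\frac{h_{nl}((1-\epsilon)T,\mu)}{(1-\epsilon)^2}+\frac{T\Delta}\epsilon\qquad(0<\epsilon<1).
\end{gather}

Take $\epsilon=\sqrt{T\Delta}$ in Eq.~(\ref{eq:eos}), with $f$ optimal or nearly so.
In the plane $(\mu,a)$, the approximate isotherm then stays within a distance
$C\ex^{-\gamma n}\min(T^{2/3},T^{-1})$ of the exact one along its whole length.
The unit shift of the MF chemical potential has disappeared, and the crossover window is resolved as $n$ grows.
Likewise, the entropy $\inf_{\beta>0,m}[\ln z+\beta h-ma]$ changes by at most $C\ex^{-\gamma n}$ when $z$ is
replaced by $z_n$, for all $(a,h)$ between the ground state and the infinite-temperature line $h_c=2a^2$.

\section{Negative-temperature homogeneous states}
\label{sec:neg}

The bond factor $I_0$ is even in $\beta$, so the variational principle (\ref{eq:ray}) holds unchanged for the
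ensemble with cutoff. Here $\mu=m/\beta$ is positive. We prove in Appendix~\ref{app:w} that
\be
0\le\Delta_n\le\frac2{1-16/\mu^2}\left(\frac4\mu\right)^{2n}
\qquad\mbox{for all }T<0,\ \mu>4,\ n\ge1 .
\label{eq:neg}
\ee
The convergence is again exponential and uniform in $T$, now with explicit constants.

The threshold $\mu=4$ has a physical meaning. The configuration with all masses equal to $c^*=\mu/2$ and equal
phases has weight $\exp[N|\beta|c^*(2-\mu/2)]$. For $\mu<4$ it outweighs the empty chain, so the cutoff
no longer isolates the low-mass region. The infinite-temperature line at finite density corresponds to $\mu\to\infty$,
well inside the range of Eq.~(\ref{eq:neg}).

Close to that line the natural parameter is $w=\beta/m^2=T/\mu^2$~\cite{GIPP}.
There are constants $w_0,\mu_0>0$ such that, for $m<0$ and either sign of $\beta$,
\be
\Delta_1\le C\,\frac{w^2}{\mu^4}=C\,m^4w^6\qquad(|w|\le w_0,\ |\mu|\ge\mu_0).
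\label{eq:six}
\ee
At fixed $m$, the formula (\ref{eq:z1}) therefore reproduces the exact expansion of $\ln z$ through order $w^5$,
while the MF theory departs from it at order $w^2$.

The exact observables, on both sides of the line, are
\begin{align}
a&=\frac1{|m|}\left[1-4w+(40+2m^2)w^2\right]+O(w^3),\label{eq:a}\\
h_{nl}&=\frac1{m^2}\left[2-20w+(296+8m^2)w^2\right]+O(w^3),\label{eq:hnl}\\
h_{int}&=-2w+16w^2+O(w^3).\label{eq:hint}
\end{align}
Low-order coefficients of this kind can also be found by cumulant expansions, as in Refs.~\cite{cherny,arezzo}.
The derivation in Appendix~\ref{app:w} controls the remainders at negative temperature too, and it shows that
a first-order trial function reproduces all the terms written here.

The MF theory has $\pi m^2/4$ in place of $2m^2$, $\pi m^2$ in place of $8m^2$, and $h_{int}\simeq-\pi w/2$.
Its interaction energy is therefore too small by about $21\%$, however close one is to the line.
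The same correction affects the ratio of energy differences studied in Ref.~\cite{GIPP},
\be
R=\frac{h_c-h_{nl}}{h_c-h}=\frac2{2+m^2}+O(w),
\ee
whose MF value is $4/(4+\pi m^2/2)$.

\section{Conclusions}

We have shown that the thermodynamics of the DNLS chain can be reduced to single-site integrals with a
guaranteed accuracy. Two parameters give a theory which is asymptotically exact at low temperature,
at high temperature, and across the infinite-temperature line.
With more parameters the error decreases exponentially, at a rate which does not deteriorate anywhere
at positive temperature. Uniformity rests on the freedom to adapt the width of the trial functions,
through $s$, to the scale of the amplitude fluctuations.

Some questions remain open. We have not evaluated the constants in Eq.~(\ref{eq:main}), and the values
that our proof would give are crude, although Eq.~(\ref{eq:sharp}) suggests that the true errors are small.
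We have not proved that the power $T^{1/3}$ is optimal.
Finally, the results at negative temperature concern the ensemble with cutoff.
How long the dynamics samples that ensemble is a separate problem, which is not addressed here.

\appendix
\numberwithin{equation}{section}

\section{Heat-kernel representation}
\label{app:heat}

We regard functions of $x=r^2$ as radial functions of $\zeta\in\mathbb R^2$, with $r=|\zeta|$.
The scalar product is $\av{g,g'}=\int gg'\,d^2\zeta/\pi=\int gg'\,dx$, and $\|\cdot\|$ is its norm.
Let $P_\tau=\exp(\tau\nabla^2/4)$ and $P=P_1$. Thus $P_\tau g(\zeta)$ is the mean of $g(\zeta+\sqrt\tau\xi)$,
where $\xi$ has density $\ex^{-|\xi|^2}/\pi$. On radial functions $P_\tau$ has the kernel
\be
k_\tau(x,y)=\frac1\tau\,\ex^{-(\sqrt x-\sqrt y)^2/\tau}\,i_0(2\sqrt{xy}/\tau),\qquad i_0(v)=\ex^{-v}I_0(v).
\label{eq:k}
\ee
The function $i_0$ is decreasing, lies between two multiples of $(1+v)^{-1/2}$, and obeys
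$vi_0'/i_0=-1/2+O(1/(1+v))$.

We have $k_1(x,y)=\bPhi(x)\cdot\bPhi(y)$, where $\Phi_k(x)=\ex^{-x}x^k/k!$.
To a function or measure $g$ we attach the vector $\bff=\int\bPhi\,g\,dx$. Then
\be
\ex^{-x}f(x)=Pg(x),\qquad|\bff|^2=\av{g,Pg}.
\ee
For $g=k_\tau(\cdot,\rho^2)$, which is a point mass if $\tau=0$, the semigroup property gives
\be
f(x)=(1-s)\,\ex^{-u/(1-s)}\,\ex^{sx}I_0(2\sqrt{ux}),\qquad s=\frac\tau{1+\tau},\quad u=\frac{\rho^2}{(1+\tau)^2}.
\ee
The trial functions (\ref{eq:trial}) are therefore those attached to
\be
g=\sum_{j=1}^np_j\,k_\tau(\cdot,\rho_j^2),\qquad\tau\ge0,
\label{eq:rings}
\ee
after a rescaling of the $p_j$. Equation~(\ref{eq:norm}) follows from
$\av{k_\tau(\cdot,y),Pk_\tau(\cdot,y')}=k_{1+2\tau}(y,y')$.
Since $B$ is positive semidefinite, the angle $\theta$ between $\bff$ and $\bar{\bff}$ controls the error,
\be
z[f]\ge z\cos^2\theta .
\label{eq:angle}
\ee

Now let $T>0$, $\delta=\mu+2$, $\delta_\pm=\max(\pm\delta,0)$, and
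\be
r_0^2=\frac{\delta_+}{2T},\qquad V=T(x-r_0^2)^2+\delta_-x\ \ge0 .
\ee
Then $\ex^{2x}W=\ex^{Tr_0^4-V}$. Hence $\lambda=\ex^{Tr_0^4}\Lambda$, where
\be
\Lambda\equiv\ex^{-E}=\max_g\frac{\av{Pg,\ex^{-V}Pg}}{\av{g,Pg}}=\|\ex^{-V/2}P\ex^{-V/2}\|\le1 .
\label{eq:Lam}
\ee
The maximum is attained at the positive function $\varphi\propto\ex^xW\bar f$. With $\psi=P\varphi$,
it satisfies
\be
\Lambda\varphi=\ex^{-V}\psi .
\label{eq:eig}
\ee
We normalize it by $\|\varphi\|=1$, so that $\|\psi\|\le1$, $\psi$ is bounded, and $\av{\varphi,\psi}\ge\Lambda$.

\section{High temperatures}
\label{app:high}

Here $T\ge1$. We use two known facts about a log-concave function $F\ge0$ on $[0,\infty)$.
First, if $F$ is integrable, the sequence $\int Fx^kdx/k!$ is log-concave~\cite{KPB}.
Second, for $p\ge1$ the $p$th absolute central moment of the probability density proportional to $\ex^{-Tx^2}F$
is at most that of the Gaussian proportional to $\ex^{-Tx^2}$ on the real line (Theorem~5.1 of Ref.~\cite{BL}).

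If a positive sequence $f_k$ is log-concave, so is the function $f(x)$.
Indeed, $f'/f$ is the mean of the non-increasing ratio $f_{k+1}/f_k$ with weights $f_kx^k/k!$,
and these weights move stochastically to larger $k$ as $x$ grows.
By the first fact, applied to $F=Wf$, the sequence $B\bff$ is then log-concave.
Power iteration from $f_k=2^{-k}$ converges to $\bar{\bff}$, so $\bar f$ is log-concave.

Let $\nu$ be the probability measure proportional to $\varphi\,dx$, with mean $X$, variance $\sigma^2$
and central moments $m_j$. The two facts give
\be
\sigma\le X,\qquad m_{2j}\le j!\,T^{-j},\qquad|m_j|\le\sqrt{j!}\;T^{-j/2}.
\label{eq:mom}
\ee
We normalize $\bar{\bff}=\int\bPhi\,d\nu$. If $S$ is the shift of sequences, then $\bPhi'=(S-1)\bPhi$ and $\|S-1\|\le2$.
Hence $\bPhi(y)=\ex^{(y-X)(S-1)}\bPhi(X)$. For another probability measure $\nu'$, with moments $m_j'$ about $X$
and vector $\bff=\int\bPhi\,d\nu'$, this implies
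\be
|\bff-\bar{\bff}|\le|\bPhi(X)|\sum_{j\ge1}\frac{2^j}{j!}\,|m_j-m_j'| .
\label{eq:match}
\ee
The same expansion shows that $|\bar{\bff}|\le C|\bPhi(X)|$.

For a lower bound let $X'=\max(0,X-2\sigma)$. By Chebyshev's inequality the interval $[X',X+2\sigma]$ has
probability at least $3/4$, and on it $\Phi_k(y)\ge\ex^{-4\sigma}\Phi_k(X')$. Thus $\bar f_k\ge\Phi_k(X')/C$ for every $k$.
Moreover $|\bPhi(X')|\ge|\bPhi(X)|$, because $|\bPhi(y)|^2=i_0(2y)$.
It follows that $|\bar{\bff}|\ge|\bPhi(X)|/C$, and that the trial vector $\bPhi(X')$ has $\cos\theta\ge1/C$.
So $\Delta_n\le\Delta_1\le C$, and Eqs.~(\ref{eq:angle}) and (\ref{eq:match}) give
\be
\Delta_n\le C(1-\ex^{-\Delta_n})\le C\Big[\sum_{j\ge1}\frac{2^j}{j!}\,|m_j-m_j'|\Big]^2
\label{eq:Dm}
\ee
whenever $\nu'$ is of the form (\ref{eq:rings}).

Take first for $\nu'$ the $n$-point Gauss rule of $\nu$, which has $\tau=0$.
It matches the moments with $j<2n$. Its remainder is non-negative on functions with a non-negative
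derivative of order $2n$, so $m'_{2j}\le m_{2j}$ and $|m_j'|\le\sqrt{j!}\,T^{-j/2}$.
The sum in Eq.~(\ref{eq:Dm}) is then at most
\be
2\sum_{j\ge2n}\frac{2^jT^{-j/2}}{\sqrt{j!}}\le\frac{C\,(4/T)^n}{\sqrt{(2n)!}} .
\ee
This proves Eq.~(\ref{eq:high}), and therefore Eq.~(\ref{eq:main}) for $n\ge2$.

For $n=1$ take $\nu'=k_\tau(y,\rho^2)dy$, the law of $y=|\zeta_0+\sqrt\tau\xi|^2$ with $|\zeta_0|=\rho$.
Its mean is $\rho^2+\tau$ and its variance is $\tau^2+2\tau\rho^2$.
Since $\sigma\le X$, we can match both by choosing $\rho^4=X^2-\sigma^2$ and $\tau=X-\rho^2$.
Then $|y-X|\le\sigma(1+|\xi|)^2$, so $|m_j'|\le(C\sigma)^jj!$.
The sum in Eq.~(\ref{eq:Dm}) starts at $j=3$, and it is at most $CT^{-3/2}$ once $T$ exceeds a fixed constant.
Below that constant we use $\Delta_1\le C$. This completes the proof of Eq.~(\ref{eq:main}) for $T\ge1$.

It remains to derive Eq.~(\ref{eq:sharp}). At $\mu=0$,
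\be
\frac{B_{kl}}{B_{00}}=\frac{\Gamma((k+l+1)/2)}{\sqrt\pi\,k!\,l!}\,T^{-(k+l)/2}\le(C/\sqrt T)^{k+l}.
\ee
This matrix tends in norm to the projector on $k=0$ as $T\to\infty$.
Normalize $\bar f_0=f_0=1$. The eigenvalue equation gives $\bar f_k\le C(C/\sqrt T)^k$, and
$T^{k/2}\bar f_k$ tends to $\pi^{-1/2}$, $1/4$, $\pi^{-1/2}/6$ for $k=1,2,3$.
Since the other eigenvalues are $o(\lambda)$, a trial function with small error has
$\ln z-\ln z[f]=(1+o(1))|\bff-\bar{\bff}|^2$.

For $f=\ex^{sx}I_0(2\sqrt{ux})$ we have $0\le f_k\le f_1^k$ and
\be
f_1=s+u,\qquad f_2=f_1^2-\tfrac12u^2,\qquad f_3=f_1^3-\tfrac32f_1u^2+\tfrac23u^3 .
\ee
An error $O(T^{-3})$ forces $f_1$ and $f_2$ to be correct at leading order, whence $Tu^2\to2/\pi-1/2$.
Then $T^{3/2}(f_3-\bar f_3)$ tends to the bracket in Eq.~(\ref{eq:sharp}), which gives the lower bound.
The choice $f_1=\bar f_1$, $f_2=\bar f_2$ is admissible and attains it, since the terms with $k\ge4$ contribute $O(T^{-4})$.

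\section{Low temperatures}
\label{app:low}

Here and in Appendix~\ref{app:conv}, $T\le1$. We set $t=r-r_0$ and $\omega(t)=|\delta|t^2+Tt^4$.
For $\delta\le0$ we have $V=\omega(t)$. For $\delta>0$ we have $V=Tt^2(r+r_0)^2$, with
$\max(r_0,|t|)\le r+r_0\le2r_0+|t|$. In both cases
\be
\omega(t)/3\le V\le4\,\omega(t).
\label{eq:Vom}
\ee
We shall often use $|\delta|\le\kappa^4$ and $T\le\kappa^6$.

\subsection{Localization of the exact solution}

By Eq.~(\ref{eq:Lam}), $\Lambda\ge\av{g,Pg}/\av{g,\ex^Vg}$ for any radial $g$.
Take $g=\max(0,1-|t|/d)$. If $\kappa\le1$, choose $d=1/\kappa$. Then $V\le8\kappa^2$ on the support of $g$ and
$\|\nabla g\|\le C\kappa\|g\|$, so Jensen's inequality in Fourier space gives $\av{g,Pg}\ge\ex^{-C\kappa^2}\|g\|^2$.
If $\kappa\ge1$, choose $d=\kappa^{-2}$. Then $V\le8$ and $Pg\ge d^2/C$ on the support. Altogether,
\be
E\le C\kappa^2,\qquad\Lambda^{-1}\le C(1+\kappa)^4 .
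\label{eq:E}
\ee

For an integer $M\ge1$, define $\ell_M>0$ by $\ell_M^2\,\omega(\ell_M)=M^2$, and let $K=M/\ell_M$, so that $K^2=\omega(\ell_M)$.
Since $1/(2\kappa)\le\ell_1\le1/\kappa$ and $\ell_M\ge\ell_1$, we have $K\ge\kappa$ and $E\le CK^2$.
Let $\ell=\max(\ell_M,\sqrt M)$. We claim that
\be
\|\ex^{M|t|/\ell_M}\varphi\|\le\ex^{CM},\qquad
\|\ex^{\ell|\bk|/2}\,\ex^{-|\bk|^2/8}\hat\varphi\|\le\ex^{CM},
\label{eq:loc}
\ee
where the hat denotes the unitary Fourier transform.
The proof combines the exponential conjugation of Combes and Thomas~\cite{CT} with a differential inequality of
Herbst type~\cite{ledoux}.

For $\vartheta\ge0$ let $\varphi_\vartheta=\ex^{\vartheta|t|}\varphi$.
Multiply $\Lambda\ex^V\varphi=P\varphi$ by $\ex^{2\vartheta|t|}\varphi$, integrate, and symmetrize the kernel.
Since $|t|$ is a 1-Lipschitz function of $\zeta$, Young's inequality gives
\be
\Lambda\av{\varphi_\vartheta,\ex^V\varphi_\vartheta}\le\av{\cosh(\vartheta|\xi|)}\,\|\varphi_\vartheta\|^2
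\le\ex^{\vartheta^2/2}\|\varphi_\vartheta\|^2 .
\label{eq:cosh}
\ee
The last step uses $\av{|\xi|^{2j}}=j!$ term by term.
The derivative $D=\partial_\vartheta\ln\|\varphi_\vartheta\|$ is the mean of $|t|$ with weight $\varphi_\vartheta^2$.
Jensen's inequality and Eq.~(\ref{eq:Vom}) give $\omega(D)\le3(E+\vartheta^2/2)$.
For $\vartheta\le K$ this is at most $C\omega(\ell_M)$, so $D\le C\ell_M$.
Integration up to $\vartheta=K$ proves the first bound in Eq.~(\ref{eq:loc}).

If $\ell=\sqrt M$, the second bound follows from $\ell|\bk|/2-|\bk|^2/8\le\ell^2/2$.
Suppose then that $\ell=\ell_M$, so that $K^2\le M$.
The function $\psi=P\varphi$ is entire in $\zeta$, with $|\psi(\zeta+{\rm i}\eta)|\le\ex^{|\eta|^2}\psi(\zeta)$ for real $\zeta,\eta$.
As $V$ is a polynomial, Eq.~(\ref{eq:eig}) shows that $\varphi$ is entire too, and rapidly decreasing in every strip.
The translates $\varphi^\eta=\varphi(\cdot+{\rm i}\eta)$ and $\psi^\eta=P\varphi^\eta$ therefore have Fourier transforms
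$\ex^{-\bk\cdot\eta}\hat\varphi$ and $\ex^{-\bk\cdot\eta}\hat\psi$.
Using $(\zeta\cdot\eta)^2\le x|\eta|^2$ and completing the square,
\be
{\rm Re}\,V(\zeta+{\rm i}\eta)\ge T(x-r_0^2-3|\eta|^2)^2-4Tr_0^2|\eta|^2-8T|\eta|^4-\delta_-|\eta|^2\ge-8\,\omega(|\eta|).
\ee

For $|\eta|\le\ell_M$, Eq.~(\ref{eq:eig}) now gives $\|\varphi^\eta\|\le\ex^{CK^2}\|\psi^\eta\|$.
The squared ratio of these norms is the mean of $\ex^{|\bk|^2/2}$ with weight $\ex^{-2\bk\cdot\eta}|\hat\psi|^2$.
By Jensen's inequality the mean of $|\bk|$ is at most $CK$, and this mean bounds $|\nabla_\eta\ln\|\psi^\eta\||$.
Hence $\|\psi^\eta\|\le\ex^{CK\ell_M}=\ex^{CM}$, and $\|\varphi^\eta\|\le\ex^{CM}$.
Summing over the four vectors $\eta$ of length $\ell$ along the axes completes the proof of Eq.~(\ref{eq:loc}).

\subsection{The two-parameter theory}

We prove Eq.~(\ref{eq:low}) in three regions. If $|\delta|\le T^{2/3}$, take $g=k_\tau(\cdot,0)$ with $\tau=T^{-1/3}$.
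The quotient in Eq.~(\ref{eq:Lam}) equals $\av{\ex^{-V}}(1+2\tau)/(2+2\tau)$,
where $x$ is exponentially distributed with mean $(1+\tau)/2\le\tau$. Since $\Lambda\le1$, Jensen's inequality gives
\be
\Delta_1\le\frac1{2\tau}+2T\tau^2+|\delta|\tau+\frac{\delta^2}{4T}\le4T^{1/3}=\frac{4\sqrt T}\kappa .
\ee

In the other two regions $\kappa^4=|\delta|$. We take $g=k_\tau(\cdot,r_0^2)$ and compare $V$ with the potential $U=\ln(Pg/g)$,
for which $g$ is the exact solution.
Let $\av\cdot_g$ and $\av\cdot_\varphi$ denote averages with weights $g\,Pg$ and $\varphi\psi$. Then
\be
\av{V-U}_\varphi\le E\le E+\Delta_1\le\av{V-U}_g .
\label{eq:GB}
\ee
For the right inequality, the quotient (\ref{eq:Lam}) at $g$ equals $\av{\ex^{U-V}}_g$, and we apply Jensen's inequality.
For the left one, $\ex^{-U/2}P\ex^{-U/2}$ has the positive eigenfunction $\sqrt{g\,Pg}$ with eigenvalue one,
so it has norm one by the Schur test.
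Thus $\av{\psi,\ex^{-U}\psi}\le\av{\varphi,\psi}$, which reads $\Lambda\av{\ex^{V-U}}_\varphi\le1$,
and we apply Jensen's inequality again.

If $\delta<-T^{2/3}$, choose $\tau(\tau+1)=1/|\delta|$. Then $V-U$ equals $Tx^2$ plus a constant, and
\be
\Delta_1\le T\av{x^2}_g=\frac{2T}{\delta^2+4|\delta|}\le\frac T{\kappa^4}\le\frac{\sqrt T}\kappa .
\ee

If $\delta>T^{2/3}$, choose $\tau(\tau+1)=1/(2\delta)$. From Eq.~(\ref{eq:k}),
\be
\partial_\sigma\ln k_\sigma(x,r_0^2)=\frac{t^2}{\sigma^2}-\frac1{2\sigma}+O\left(\frac1{\sigma+2rr_0}\right).
\ee
Integrating from $\tau$ to $\tau+1$, and using $V=2\delta t^2+4Tr_0t^3+Tt^4$, we obtain
\be
V-U=\tfrac12{\rm arcosh}(1+\delta)+4Tr_0t^3+Tt^4+O\left(\frac1{r_0^2}+\frac{t^2}{\tau r_0^2}\right).
\label{eq:VU}
\ee
Here we used $\ln(1+1/\tau)={\rm arcosh}(1+\delta)$, and we bounded $1/(\tau+2rr_0)$ separately for $r\ge r_0/2$ and $r<r_0/2$.

Both averages satisfy $\av{t^4}\le C\kappa^{-4}$, as we now check.
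Up to bounded factors, the weight $g\,Pg\,dx$ is
\be
\ex^{-t^2/\tau-t^2/(\tau+1)}\,G(r)\,dr,\qquad G(r)=r\left[(1+rr_0/\tau)(1+rr_0/(\tau+1))\right]^{-1/2}.
\ee
The function $G$ increases while $G/r$ decreases. So $G(r)\le G(r_0)(1+|t|/r_0)$ everywhere, and $G(r)\ge G(r_0)$ for $t\ge0$.
Since $\tau\le\kappa^{-2}\le2r_0^2$, this gives $\av{t^4}_g\le C\tau^2\le C\kappa^{-4}$.

For the exact weight and $\kappa\le1$, Eqs.~(\ref{eq:E}) and (\ref{eq:loc}) with $M=1$ give
$\av{t^4}_\varphi\le\|t^4\varphi\|/\Lambda\le C\kappa^{-4}$.
For $\kappa\ge1$, the Cauchy--Schwarz inequality gives $\psi(x)^2\le k_1(x,x)\av{\varphi,\psi}$, and $k_1(x,x)dx\le C\,dr$.
The normalized weight is then at most $C\Lambda^{-1}\ex^{-V}dr\le C\kappa^4\ex^{-\kappa^4t^2/3}dr$,
so $\av{t^4}_\varphi\le C\kappa^{-6}\le C\kappa^{-4}$.

Finally, $r_0^2=\kappa^4/(2T)$ and $1/\tau\le C(\kappa^2+\kappa^4)$.
In both averages, the terms after the first in Eq.~(\ref{eq:VU}) contribute at most
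\be
C\left(\frac{\sqrt T}\kappa+\frac T{\kappa^4}+\frac T{\kappa^2}\right)\le\frac{C\sqrt T}\kappa .
\ee
Equation~(\ref{eq:GB}) now yields both Eq.~(\ref{eq:low}) and Eq.~(\ref{eq:harm}).

\section{Exponential convergence at low temperatures}
\label{app:conv}

Fix $M\ge1$, take $\ell$ as in Eq.~(\ref{eq:loc}), and put
\be
g_0=P_{1/2}\varphi,\qquad\Omega=1+t^2/\ell^2,\qquad\|g\|_*=\ell\|\nabla g\|+\|\Omega g\| .
\ee
We show that there is a fixed integer $n_0$ such that, for $n\ge n_0M$, one can find
\be
g_1=P_{1/2}\sum_{j=1}^np_j\,k_\tau(\cdot,\rho_j^2)\qquad\mbox{with}\qquad\|g_0-g_1\|_*\le C\ex^{-M}.
\label{eq:appr}
\ee
We first write $g_0$, up to a small error, as a superposition of kernels of larger width.
We then truncate the superposition and reduce it to $n$ terms.

\subsection{Increasing the width}

Let $\tau=\epsilon\ell^2/M$, with $0<\epsilon\le1$ to be chosen, and
\be
\chi=\sum_{j<M}\frac1{j!}\left(-\frac{\tau\nabla^2}2\right)^jP_\tau\varphi
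=\sum_{j<M}\frac{(-2\tau)^j}{j!}\,\partial_\tau^jP_\tau\varphi .
\ee
On the circle $|\tau'-\tau|=\tau/2$, the planar kernel of $P_{\tau'}$ is bounded in modulus by three times that of $P_{3\tau/2}$.
Cauchy's estimate thus gives $|\chi|\le4^MP_{3\tau/2}\varphi$.
As in Eq.~(\ref{eq:cosh}), Young's inequality gives
$\|\ex^{\vartheta|t|}P_\sigma g\|\le2\ex^{\vartheta^2\sigma/2}\|\ex^{\vartheta|t|}g\|$.
Using Eq.~(\ref{eq:loc}) and $\ell^2\ge M$, we conclude that
\be
\|\ex^{M|t|/\ell}g\|\le\ex^{CM}\qquad\mbox{for }g=\chi,\ g_0,\ P_{\tau+1/2}\chi,
\label{eq:tails}
\ee
with $C$ independent of $\epsilon$.

The Fourier transform of $d=g_0-P_{\tau+1/2}\chi$ is $\hat g_0$ multiplied by
\be
1-\ex^{-y}\sum_{j<M}\frac{y^j}{j!}\le\frac{y^M}{M!}\le(16\epsilon)^M\ex^{\ell|\bk|/4},\qquad y=\frac{\tau|\bk|^2}2 .
\ee
The second bound in Eq.~(\ref{eq:loc}) therefore gives $\|d\|+\ell\|\nabla d\|\le(C\epsilon)^M$.
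By Eq.~(\ref{eq:tails}), also $\|\Omega d\|^2\le\|d\|\,\|\Omega^2d\|\le(C\epsilon)^M$.
We now fix $\epsilon$, a numerical constant, so small that $\|d\|_*\le\ex^{-M}$.

\subsection{Reduction to $n$ terms}

Let $\sigma=(\tau+1/2)/2$, so that $\ell^2/(CM)\le\sigma\le\ell^2/M$.
Since $\Omega(\zeta)\le2\Omega(\zeta')(1+|\zeta-\zeta'|^2/\ell^2)$, we have
\be
\|\Omega P_\sigma g\|\le C\|\Omega g\|,\qquad\|P_\sigma g\|_*\le C\sqrt M\,\|\Omega g\| .
\label{eq:smooth}
\ee
It is thus enough to approximate $P_\sigma\chi$ by a sum $\sum_jp_jk_\sigma(\cdot,\rho_j^2)$,
with error $C\ex^{-2M}$ in the norm $\|\Omega\,\cdot\|$.
Applying $P_\sigma$ once more then produces a function of the form (\ref{eq:appr}), because $2\sigma=\tau+1/2$.

By Eq.~(\ref{eq:tails}), the part of $\chi$ with $|t|>L\ell$ contributes at most $C\ex^{CM-LM/2}$.
We fix a numerical constant $L\ge1$ for which this is at most $C\ex^{-2M}$.
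After multiplication by $\Omega$, what is left of $P_\sigma\chi$ is
\be
\int_I\chi(\rho^2)F(\rho)\,2\rho\,d\rho,\qquad F(\rho)=\Omega\,k_\sigma(\cdot,\rho^2),\qquad
I=\{\rho\ge0:|\rho-r_0|\le L\ell\}.
\label{eq:sup}
\ee

The function $F$ is entire in $\rho$, with values in $L^2$. Let $|\rho-r_0|\le5L\ell$ and $b=|{\rm Re}\,\rho|$.
From $|I_0(v)|\le I_0({\rm Re}\,v)$ we get
\be
|k_\sigma(x,\rho^2)|\le\ex^{({\rm Im}\,\rho)^2/\sigma}k_\sigma(x,b^2)\le\ex^{CM}k_\sigma(x,b^2).
\ee
Moreover $\Omega\le C\ex^{(r-b)^2/(2\sigma)}$ and $i_0$ is decreasing, so $\Omega\,k_\sigma(x,b^2)\le Ck_{2\sigma}(x,b^2)$. Finally,
\be
\|k_{2\sigma}(\cdot,b^2)\|^2=k_{4\sigma}(b^2,b^2)\le\frac C{\sqrt\sigma(\sqrt\sigma+b)}\le\frac{CM}{\ell(\ell+r_0)} .
\ee
Thus $\|F(\rho)\|\le\ex^{CM}[\ell(\ell+r_0)]^{-1/2}$ in the whole disc.

Choose any $n$ distinct nodes $\rho_j\in I$, and replace $F$ in Eq.~(\ref{eq:sup}) by its Lagrange interpolant.
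The result is a real linear combination of the $F(\rho_j)$.
Hermite's contour formula for the remainder~\cite{davis}, on the circle $|\rho-r_0|=5L\ell$, bounds the interpolation error on $I$ by
$\frac54\,2^{-n}\sup\|F\|$. On the other hand,
\be
\int_I|\chi|\,2\rho\,d\rho\le C\|\chi\|\,[\ell(\ell+r_0)]^{1/2}.
\ee
The factors containing $r_0$ cancel, and the total error is at most $\ex^{CM}2^{-n}$.
This is below $\ex^{-2M}$ for $n\ge n_0M$, which proves Eq.~(\ref{eq:appr}).

\subsection{The error on the partition function}

By Eq.~(\ref{eq:Lam}), the quadratic form
\be
Q(g)=\|g\|^2-\Lambda^{-1}\av{P_{1/2}g,\ex^{-V}P_{1/2}g}
\ee
is non-negative, and it vanishes at $g_0$.
The trial function $f$ attached to the sum in Eq.~(\ref{eq:appr}) therefore satisfies
\be
1-\frac{z[f]}z=\frac{Q(g_1)}{\|g_1\|^2}=\frac{Q(g_1-g_0)}{\|g_1\|^2}.
\ee
We use $\Lambda\le1$, $\ex^{-V}\ge1-V$ and $(P_{1/2}g)^2\le P_{1/2}(g^2)$, together with
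$P_{1/2}V\le C[\omega(t)+\omega(1)]\le C\omega(\ell)\Omega^2$. They give
\be
Q(g)\le\tfrac14\|\nabla g\|^2+\av{g,(P_{1/2}V)g}\le C[\ell^{-2}+\omega(\ell)]\,\|g\|_*^2
\le CM^2\kappa^2(1+\kappa)^4\|g\|_*^2 .
\ee
In the last step we used $\ell^{-2}\le4\kappa^2$, $\omega(\ell_M)\le4M^2\kappa^2$ and $\omega(\sqrt M)\le M^2(\kappa^4+\kappa^6)$.

Recall that $\|g_0\|^2\ge\Lambda\ge(1+\kappa)^{-4}/C$. By Eq.~(\ref{eq:low}), $\Delta_n\le\Delta_1\le C\min(1,\kappa^2)$.
If $\|g_1-g_0\|\le\|g_0\|/2$, it follows that
\be
\Delta_n\le C(1-\ex^{-\Delta_n})\le CM^2\ex^{-2M}\kappa^2(1+\kappa)^8 .
\ee
Otherwise $\ex^{-2M}(1+\kappa)^4\ge1/C$, and the same final bound follows from $\Delta_n\le C\kappa^2$.
Taking for $M$ the integer part of $n/n_0$, we obtain
\be
\Delta_n\le C\kappa^2(1+\kappa)^8\,\ex^{-n/n_0},
\label{eq:expo}
\ee
which also holds for $n<n_0$ because $\Delta_n\le C\kappa^2$.

To conclude, we take a weighted geometric mean of $\Delta_n\le C\sqrt T/\kappa$ and Eq.~(\ref{eq:expo}).
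For $\kappa\le1$ the weights $2/3$ and $1/3$ give $CT^{1/3}\ex^{-n/(3n_0)}$.
For $\kappa\ge1$ the weights $10/11$ and $1/11$ give $CT^{5/11}\ex^{-n/(11n_0)}$.
This proves Eq.~(\ref{eq:main}) for $T\le1$.

\section{Negative temperatures and small-$w$ expansion}
\label{app:w}

Let $T<0$ and $\mu>4$. Up to the cutoff $x^*=\mu/(2|T|)$ we have $\ex^{-\mu x}\le W\le\ex^{-\mu x/2}$.
If $\mu x^*\ge1$, then $B_{00}\ge(1-\ex^{-1})/\mu$, and for $k\ge1$
\be
\frac{B_{kk}}{B_{00}}\le\frac2{1-\ex^{-1}}\binom{2k}k\left(\frac2\mu\right)^{2k}\le2\left(\frac4\mu\right)^{2k}.
\ee
If $\mu x^*<1$, the same final bound follows from $B_{kk}/B_{00}\le(x^*)^{2k}$.

Let $\Pi$ be the projector on $k<n$. Its range consists of the polynomials of degree less than $n$.
These are limits, as $u\to0$, of combinations of divided differences of $I_0(2\sqrt{ux})$ on $n$ nodes,
so $z_n\ge2\pi|T|\,\|\Pi B\Pi\|$.
Writing $B=B^{1/2}\Pi B^{1/2}+B^{1/2}(1-\Pi)B^{1/2}$ shows that $\lambda\le\|\Pi B\Pi\|+\sum_{k\ge n}B_{kk}$.
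Since $\|\Pi B\Pi\|\ge B_{00}$, we get $\Delta_n\le\sum_{k\ge n}B_{kk}/B_{00}$, which proves Eq.~(\ref{eq:neg}).

Now let $m<0$, with either sign of $\beta$, and set $\alpha=1/|\mu|=|mw|$ and $y=|m|c=x/\alpha$.
The weight is $W=\ex^{-y-wy^2}$, cut off at $y=1/(2|w|)$ if $w<0$.
The matrix $b=|\mu|B$ has entries
\be
b_{kl}=\frac{\alpha^{k+l}N_{k+l}}{k!\,l!},\qquad N_j=\int_0^\infty W\,y^j\,dy .
\ee
For all $y$ we have $|W-\ex^{-y}|\le C|w|\ex^{-y/4}$, so $|N_j-j!|\le C|w|4^jj!$.
If $b^0$ denotes the matrix at $w=0$ with the same $\alpha$, then
\be
0\le b^0_{kl}\le(2\alpha)^{k+l},\qquad|b_{kl}-b^0_{kl}|\le C|w|(8\alpha)^{k+l}.
\label{eq:bb}
\ee

The matrix $b^0$ describes the linear chain. Its positive eigenvector is $(s_0^k)$, where $s_0+1/s_0=|\mu|$ and $s_0\le2\alpha$,
as one checks by inserting $f=\ex^{s_0x}$.
For small $\alpha$ it is close in norm to the projector on $k=0$, so its leading eigenvalue is separated by a gap of order one.
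With the normalization $\bar f_0=1$, the leading eigenvalue and eigenvector of $b$ therefore differ from those of $b^0$ by $O(w)$.
Inserting this into the eigenvalue equation and using Eq.~(\ref{eq:bb}) gives the componentwise bound
\be
|\bar f_k-s_0^k|\le C|w|(8\alpha)^k .
\ee

Take the trial function $f=\ex^{sx}$ with $s=\bar f_1$, which is at most $8\alpha$ for small $w$.
Its components $s^k$ agree with $\bar f_k$ for $k=0,1$, and otherwise
\be
|s^k-\bar f_k|\le Ck|w|(8\alpha)^k .
\label{eq:comp}
\ee
Hence $\sin^2\theta\le Cw^2\alpha^4$, and Eq.~(\ref{eq:angle}) proves Eq.~(\ref{eq:six}).

For the observables we fix $m$ and let $w\to0$. The eigenvalue equation gives $\bar f_1=\alpha N_1/N_0+O(\alpha^3)$,
while $\bar f_k\le C(8\alpha)^k$. Consequently
\be
\bar f=1+\alpha^2\,\frac{N_1}{N_0}\,y+O(\alpha^4\ex^{y/8}),\qquad
z=\frac{2\pi N_0}{|m|}\left[1+\alpha^2\frac{N_1^2}{N_0^2}+O(\alpha^4)\right].
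\ee
For both signs of $w$, Taylor's formula gives $N_j=\sum_{i<p}(-w)^i(j+2i)!/i!+O(w^p)$ for fixed $j$ and $p$,
since the integrand of the remainder is dominated by a polynomial times $\ex^{-y/2}$ and the effect of the cutoff is exponentially small.
In particular,
\be
\frac{N_1}{N_0}=1-4w+40w^2+O(w^3),\qquad\frac{N_2}{N_0}=2-20w+296w^2+O(w^3).
\ee

In the weight $W\bar f^2$, the factor $\bar f^2$ adds to the mean of $y^j$ the term $2\alpha^2\,{\rm Cov}(y,y^j)+O(w^3)$,
where the covariance is taken with the weight $\ex^{-y}$. It equals $1$ for $j=1$ and $4$ for $j=2$,
which gives Eqs.~(\ref{eq:a}) and (\ref{eq:hnl}).
Restoring $J$ multiplies $B_{kl}$ by $J^{k+l}$, so that
\be
h_{int}=-T\,\partial_J\ln\lambda\,\big|_{J=1}=-\frac{2T}{|\bar{\bff}|^2}\sum_kk\bar f_k^2=-2w\,\frac{N_1^2}{N_0^2}+O(w^3),
\ee
where we used $T\alpha^2=w$. This is Eq.~(\ref{eq:hint}).
By Eq.~(\ref{eq:comp}), replacing $\bar f$ with the trial function $\ex^{sx}$ in these formulas leaves the three expansions unchanged.

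\begin{thebibliography}{99}
\bibitem{kev} Kevrekidis P G 2009 {\it The Discrete Nonlinear Schr\"odinger Equation} (Berlin: Springer)
\bibitem{ras} Rasmussen K \O, Cretegny T, Kevrekidis P G and Gr{\o}nbech-Jensen N 2000 {\it Phys. Rev. Lett.} {\bf 84} 3740
\bibitem{bal} Baldovin M, Iubini S, Livi R and Vulpiani A 2021 {\it Phys. Rep.} {\bf 923} 1
\bibitem{grad} Gradenigo G, Iubini S, Livi R and Majumdar S N 2021 {\it J. Stat. Mech.} 023201
\bibitem{IP} Iubini S and Politi A, Effective grand-canonical description of condensation in negative-temperature regimes, arXiv:2406.15140
\bibitem{kabat} Kabat E, Mohapatra S, Kevrekidis P G and Kottos T, Optical thermodynamics beyond the weak nonlinearity limit, arXiv:2602.13161
\bibitem{zhang} Zhang J, Zhang Y and Zhao H, Exact nonperturbative equilibrium mode statistics in nonlinear wave and lattice systems, arXiv:2609.24063
\bibitem{MS} Mendl C B and Spohn H, Low temperature dynamics of the one-dimensional discrete nonlinear Schr\"odinger equation, arXiv:1505.04218
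\bibitem{MB} Mendl C B and Bornemann F, Efficient numerical evaluation of thermodynamic quantities on infinite (semi-)classical chains, arXiv:2006.13587
\bibitem{c2c} Iubini S, Politi A and Politi P 2014 {\it J. Stat. Phys.} {\bf 154} 1057
\bibitem{GIPP} Giusfredi M, Iubini S, Politi A and Politi P, Mean-field theory of the DNLS equation at positive and negative absolute temperatures, arXiv:2511.09206
\bibitem{lian} Lian M, Xiong Z, Chen Y and L\"u J-T, Nonlinear optical thermodynamics from a van der Waals-type mean-field theory, arXiv:2603.14865
\bibitem{SP} Sharma L K and Pal V, Thermodynamics of strongly interacting light fields from their local intensity statistics, arXiv:2611.41039
\bibitem{KW} Kramers H A and Wannier G H 1941 {\it Phys. Rev.} {\bf 60} 252 and 263
\bibitem{bethe} Bethe H A 1935 {\it Proc. R. Soc. Lond. A} {\bf 150} 552
\bibitem{cherny} Cherny A Yu, Engl T and Flach S, Non-Gibbs states on a Bose-Hubbard lattice, arXiv:1809.05371
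\bibitem{arezzo} Arezzo C, Balducci F, Piergallini R, Scardicchio A and Vanoni C, Localization in the discrete non-linear Schr\"odinger equation and geometric properties of the microcanonical surface, arXiv:2102.10298
\bibitem{KPB} Karlin S, Proschan F and Barlow R E 1961 {\it Pacific J. Math.} {\bf 11} 1023
\bibitem{BL} Brascamp H J and Lieb E H 1976 {\it J. Funct. Anal.} {\bf 22} 366
\bibitem{CT} Combes J M and Thomas L 1973 {\it Commun. Math. Phys.} {\bf 34} 251
\bibitem{ledoux} Ledoux M 2001 {\it The Concentration of Measure Phenomenon} (Providence: American Mathematical Society)
\bibitem{davis} Davis P J 1963 {\it Interpolation and Approximation} (New York: Blaisdell)
\end{thebibliography}

\end{document}
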